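\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\sG}{{\mathfrak G}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ed}{ed}

\begin{document}
\title[The Canonical Gerbe of Polarized Abelian Varieties]{The Index of the Canonical Gerbe and the Essential Dimension of Polarized Abelian Varieties}
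\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A_{g,d}$ be the moduli stack of $g$-dimensional abelian varieties with a polarization of degree $d^2$, over an algebraically closed field of characteristic zero. Its essential dimension was known for $d=1$. We determine it for all $g$ and $d$. Each component of $\A_{g,d}$ is generically a $\mu_2$-gerbe over its coarse moduli space. We compute the index of this gerbe for all polarization types $(d_1,\ldots,d_g)$ with $4\nmid d_g/d_1$, and for all types when $g$ is large compared to $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let $\A_{g,d}$ be the moduli stack over $k$ of abelian varieties of dimension $g$ with a polarization of degree $d^2$. The \emph{essential dimension} $\ed\A_{g,d}$ is the least integer $n$ such that every such polarized abelian variety, over any extension of $k$, descends to a subfield of transcendence degree at most $n$ over $k$.

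The components $\A_\delta$ of $\A_{g,d}$ are indexed by the polarization types $\delta=(d_1,\ldots,d_g)$, where $d_1\mid\cdots\mid d_g$ and $d_1\cdots d_g=d$. A general polarized abelian variety has automorphism group $\{\pm1\}$. Hence over the generic point of its coarse moduli space, $\A_\delta$ is a $\mu_2$-gerbe $\sG_\delta$, which we call the \emph{canonical gerbe}. Its index is the least degree of a field of definition of the generic abelian variety of type $\delta$ over its field of moduli. By the work of Brosnan, Reichstein and Vistoli \cite{BRV}, it is also the difference between the essential dimension and the dimension of $\A_\delta$.

For principal polarizations these numbers are known. Shimura \cite{Sh} showed that the gerbe is neutral exactly when $g$ is odd. Fakhruddin proved, in the appendix to \cite{BRV}, that its index is $[g]_2$, the largest power of $2$ dividing $g$. The upper bound $[g]_2$ is valid for every polarization. Here we treat the polarizations that are not principal, for which the index is often smaller. We prove that for all $g$ and $d$,
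\begin{equation}\label{eq-intro}
\ed\A_{g,d}\,=\,\frac{g(g+1)}{2}+\Big[\gcd\big\{\,g,\ 2v_p(d)\ :\ p \text{ an odd prime}\,\big\}\Big]_2 .
\end{equation}
For example, $\A_{8,d}$ has dimension $36$, and for $d=1,2,3,9,81$ its essential dimension is $44,44,38,40,44$ respectively.

Formula \eqref{eq-intro} is Theorem \ref{thm-ed}. It is deduced from Theorem \ref{thm-index}, which gives the index of $\sG_\delta$ whenever $4\nmid d_g/d_1$, in particular for all polarizations of odd degree. The same theorem gives the index for every type once $g$ is large compared to $d$. For an individual type outside these two ranges we obtain only an upper bound in general; this bound suffices for \eqref{eq-intro}.

The index is bounded from above by the ranks of tautological twisted sheaves, and from below by specializing to an object with many automorphisms. Bounds of these two kinds were used for symplectic and orthogonal bundles on a curve in \cite{BCD}. The specialization step below is a local form of an argument of Karpenko and Merkurjev \cite[Theorem 4.4]{KM}. The main work is to find abelian varieties, of a prescribed polarization type, whose automorphism groups make the two bounds meet.

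In Section \ref{sec-moduli} we set up the moduli stack and its gerbe. In Section \ref{sec-twisted} we prove the two bounds; the improvement on $[g]_2$ comes from the kernel of the polarization. The lower bound turns the problem into one about finite groups acting on symplectic lattices, and these lattices are built in Section \ref{sec-construction}. The theorems are assembled in Section \ref{sec-results}. The appendix contains a lemma on finite $2$-groups.

\subsection{Conventions}
\begin{itemize}
\item The base field $k$ is algebraically closed of characteristic zero. We fix an isomorphism between $\QQ/\ZZ$ and the group of roots of unity of $k$.
\item Representations are finite-dimensional and defined over $k$.
\item $v_p$ is the $p$-adic valuation, and $[n]_2=2^{v_2(n)}$ for a positive integer $n$.
\item A \emph{type} is a sequence $\delta=(d_1,\ldots,d_g)$ of positive integers with $g\geq 1$ and $d_1\mid d_2\mid\cdots\mid d_g$.
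\item For a prime $p$ and $e\geq0$, we let $m_{p,e}=m_{p,e}(\delta)$ be the number of indices $i$ with $v_p(d_i)=e$.
\end{itemize}

\section{The Moduli Stack of Polarized Abelian Varieties}\label{sec-moduli}

\subsection{Symplectic Lattices}

A \emph{symplectic lattice} is a free $\ZZ$-module $\Lambda$ of finite rank with a nondegenerate alternating form $\psi:\Lambda\times\Lambda\longrightarrow\ZZ$. It is an orthogonal sum of planes $\ZZ e_i\oplus\ZZ f_i$ with $\psi(e_i,f_i)=d_i$, for a unique type $\delta=(d_1,\ldots,d_g)$. Put
$$
\Lambda^\vee=\{x\in\Lambda\otimes\QQ\ :\ \psi(x,\Lambda)\subseteq\ZZ\},\qquad D(\Lambda)=\Lambda^\vee/\Lambda .
$$
A \emph{symplectic module} is a finite abelian group with a nondegenerate alternating form with values in $\QQ/\ZZ$. The form $\psi$ makes $D(\Lambda)$ a symplectic module. We denote it by $K_\delta$, and its automorphism group by $\Sp(K_\delta)$. As a group, $K_\delta\cong\bigoplus_i(\ZZ/d_i)^2$. So the type of $\Lambda$ is determined by the rank of $\Lambda$ and the abstract group $D(\Lambda)$.

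Define
\begin{equation}\label{eq-eps}
\epsilon(\delta):=\gcd\big\{\,g,\ 2m_{p,e}\ :\ p\text{ an odd prime},\ e\geq1\,\big\}.
\end{equation}
Since $\sum_{e\geq0}m_{p,e}=g$, the integer $\epsilon(\delta)$ also divides $2m_{p,0}$ for odd $p$.

\subsection{The Canonical Gerbe}\label{ss-gerbe}

We recall some standard facts; see \cite[Chapter 7]{MFK}, \cite[\S23]{Mu} and \cite[Chapter 8]{BL}. The kernel of a polarization $\lambda:A\longrightarrow A^\vee$ is a symplectic module under the commutator pairing, and $\lambda$ has type $\delta$ if this module is isomorphic to $K_\delta$. The stack $\A_\delta$ of polarized abelian varieties of type $\delta$ is a smooth, separated, irreducible Deligne--Mumford stack of finite type and of dimension $g(g+1)/2$. We have
$$
\A_{g,d}=\coprod_{d_1\cdots d_g=d}\A_\delta .
$$

Choose $N\geq3$ prime to $d$. Symplectic level $N$ structures form an $\Sp_{2g}(\ZZ/N)$-torsor over $\A_\delta$, whose total space is a smooth quasi-projective scheme. Let $X$ be one of its components, and let $\Gamma\subseteq\Sp_{2g}(\ZZ/N)$ be the stabilizer of $X$. Then
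$$
\A_\delta=[X/\Gamma].
$$
If $x\in X(k)$ lies over $(A,\lambda)$, its stabilizer $\Gamma_x$ is $\Aut(A,\lambda)$. The kernel of the action of $\Gamma$ on $X$ is $\{\pm1\}$.

Put $L=k(X)$ and $F=L^\Gamma$. Then $F$ is the function field of the coarse moduli space, and the canonical gerbe is
$$
\sG_\delta=[\spec L/\Gamma]\,\longrightarrow\,\spec F .
$$
Its class lies in $H^2(F,\mu_2)=\Br(F)[2]$, and we write $\ind\sG_\delta$ for the index of this class. It is a power of $2$. The gerbe has a point over an extension of $F$ if and only if the extension splits the class. Therefore $\ind\sG_\delta$ is the least degree of such an extension.

\begin{thm}[Brosnan--Reichstein--Vistoli]\label{thm-brv}
For every type $\delta$,
$$
\ed\A_\delta=\frac{g(g+1)}2+\ind\sG_\delta .
$$
\end{thm}

\begin{proof}
In characteristic zero, the essential dimension of a smooth, integral, separated Deligne--Mumford stack is its dimension plus the essential dimension of its generic gerbe \cite[Theorem 6.1]{BRV}. The essential dimension of a $\mu_2$-gerbe over a field is its index \cite[Theorem 4.1]{BRV}.
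\end{proof}

\section{Twisted Sheaves}\label{sec-twisted}

A vector bundle on $\A_\delta$, or on $\sG_\delta$, is \emph{twisted} if the automorphism $-1$ acts on it as multiplication by $-1$. Thus a twisted sheaf of rank $n$ on $\sG_\delta$ is an $n$-dimensional $L$-vector space with a semilinear action of $\Gamma$, in which the central element $-1\in\Gamma$ acts as $-\mathrm{Id}$. The following is a special case of \cite[Proposition 3.1.2.1]{Li}.

\begin{lem}\label{lem-rank}
The ranks of the twisted sheaves on $\sG_\delta$ are exactly the multiples of $\ind\sG_\delta$.
\end{lem}

\begin{proof}
Let $B$ be the crossed product algebra of $L/F$ defined by the extension $\Gamma$ of $\mathrm{Gal}(L/F)$ by $\{\pm1\}$. It represents the class of $\sG_\delta$, and twisted sheaves are the same as finitely generated $B$-modules. Since $B$ has degree $[L:F]$, its simple module has dimension $[L:F]\cdot\ind B$ over $F$, hence dimension $\ind B$ over $L$.
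\end{proof}

Both bounds on the index will be expressed through one invariant of finite groups.

\begin{defn}
A \emph{pointed group} is a finite group $G$ with a central element $z$ such that $z^2=1$. A representation of $G$ is \emph{odd} if $z$ acts as $-\mathrm{Id}$. We write $r(G)$ for the greatest common divisor of the dimensions of the odd representations; it is $0$ if $z=1$. A \emph{$G$-lattice} is a symplectic lattice on which $G$ acts by isometries, with $z$ acting as $-\mathrm{Id}$.
\end{defn}

Symplectic groups are always pointed by $z=-1$. We put
$$
r_\delta:=r(\Sp(K_\delta)).
$$

\begin{lem}\label{lem-r}\mbox{}
\begin{enumerate}
\item If there is a homomorphism $G\longrightarrow G'$ taking $z$ to $z'$, then $r(G)$ divides $r(G')$.
\item If $H\subseteq G$ is a subgroup containing $z$, then $r(G)$ divides $[G:H]\,r(H)$.
\item Let $G_1\times G_2$ be pointed by $(z_1,z_2)$. Any common divisor of $r(G_1)$ and $r(G_2)$ divides $r(G_1\times G_2)$.
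\end{enumerate}
\end{lem}

\begin{proof}
Pulling back and inducing preserve oddness, which gives (1) and (2). An irreducible odd representation of $G_1\times G_2$ is a tensor product $U_1\otimes U_2$ of irreducible representations, one of which is odd. This gives (3).
\end{proof}

\subsection{The Upper Bound}

\begin{prop}\label{prop-upper}
For every type $\delta$,
$$
\ind\sG_\delta\ \big|\ [\gcd(g,r_\delta)]_2\ \big|\ [\epsilon(\delta)]_2 .
$$
\end{prop}

\begin{proof}
The Lie algebra of the universal abelian scheme is a twisted vector bundle of rank $g$. The isomorphisms $K_\delta\cong\ker\lambda$ of symplectic modules form an $\Sp(K_\delta)$-torsor over $\A_\delta$, on which the automorphism $-1$ acts through $-1\in\Sp(K_\delta)$. So every odd representation of $\Sp(K_\delta)$ gives a twisted vector bundle of the same rank. The first divisibility now follows from Lemma \ref{lem-rank}, because the index is a power of $2$.

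For the second, let $p$ be odd and $e\geq1$, and suppose that $m:=m_{p,e}>0$. We must show that $r_\delta\neq0$ and $v_2(r_\delta)\leq v_2(2m)$.

Let $b$ be the form on $K_\delta$. On the $p^e$-torsion subgroup $K_\delta[p^e]$, the form $p^{e-1}b$ takes values in $\frac1p\ZZ/\ZZ\cong\FF_p$. The $p$-primary part of $K_\delta$ is an orthogonal sum of modules $(\ZZ/p^f)^2$. On the $p^e$-torsion of such a summand, $p^{e-1}b$ vanishes if $f\neq e$, and has rank two if $f=e$. Dividing by the radical, we get a symplectic $\FF_p$-vector space of dimension $2m$, and hence a homomorphism
$$
\Sp(K_\delta)\,\longrightarrow\,\Sp_{2m}(\FF_p)
$$
taking $-1$ to $-1$.

Let $Q$ be a Sylow $2$-subgroup of $\Sp_2(\FF_p)=\SL_2(\FF_p)$. It is a generalized quaternion group with center $\{\pm1\}$, so it has an odd representation of dimension two. Therefore the same is true of the subgroup $H=Q\times\Sp_{2m-2}(\FF_p)$ of $\Sp_{2m}(\FF_p)$. We have
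$$
[\Sp_{2m}(\FF_p):H]=[\SL_2(\FF_p):Q]\cdot p^{2m-2}\cdot\frac{p^{2m}-1}{p^2-1}.
$$
As $p^2\equiv1\pmod 4$, this number has $2$-adic valuation $v_2(m)$. By Lemma \ref{lem-r}(1) and (2), $r_\delta$ divides twice this number, as required.
\end{proof}

\subsection{The Lower Bound}

\begin{prop}\label{prop-lower}
Let $G$ be a pointed group. If there is a $G$-lattice of type $\delta$, then $r(G)$ divides $\ind\sG_\delta$. In particular, $r(G)$ divides $g$.
\end{prop}

\begin{proof}
Let $(\Lambda,\psi)$ be such a lattice. Choose a $G$-invariant inner product on $\Lambda\otimes\RR$, and write $\psi(x,y)=\langle Sx,y\rangle$. The operator $S$ is invertible and skew-adjoint, and it commutes with $G$. Hence $J=S(-S^2)^{-1/2}$ is a $G$-invariant complex structure, with $\psi(Jx,Jy)=\psi(x,y)$ and $\psi(x,Jx)>0$ for $x\neq0$. So $(\Lambda\otimes\RR)/\Lambda$ is a complex abelian variety with a polarization of type $\delta$, on which $G$ acts with $z$ acting as $-1$.

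These data are defined over a finitely generated $\overline\QQ$-subalgebra of $\CC$. Specializing at a closed point and extending scalars along $\overline\QQ\subseteq k$, we obtain such data over $k$. In the notation of Section \ref{ss-gerbe}, we thus have a point $x\in X(k)$ and a homomorphism $G\longrightarrow\Gamma_x$ taking $z$ to $-1$.

The group $G$ acts on the regular local ring $R=\mathcal O_{X,x}$. It acts trivially on the residue field $k$, and $z$ acts trivially on $R$. By Lemma \ref{lem-rank} there is a twisted sheaf $W$ with $\dim_LW=\ind\sG_\delta$. Let $M\subseteq W$ be the $R$-submodule generated by the $G$-translates of an $L$-basis. It is finitely generated and $G$-stable. By functoriality each $\Tor_i^R(M,k)$ is a representation of $G$. It is odd, since $z$ acts on $M$ as the $R$-linear map $-\mathrm{Id}$. Since $R$ is regular, $M$ has a finite free resolution, and so
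$$
\dim_LW=\sum_i(-1)^i\dim_k\Tor_i^R(M,k).
$$
Every term on the right is divisible by $r(G)$. The last assertion follows from Proposition \ref{prop-upper}.
\end{proof}

\section{Construction of Symplectic Lattices with Group Action}\label{sec-construction}

Let $\Lambda$ be a $G$-lattice, and let $I\subseteq D(\Lambda)$ be a $G$-stable isotropic subgroup. The inverse image of $I$ in $\Lambda^\vee$ is again a $G$-lattice $\Lambda_I$, and
\begin{equation}\label{eq-over}
D(\Lambda_I)=I^\perp/I .
\end{equation}
For $2$-groups there is always a good supply of such subgroups at the prime $2$.

\begin{lem}\label{lem-lagr}
Let a finite $2$-group $G$ act on a symplectic module $D$ of order $2^{2h}$. For $0\leq s\leq h$ there is a $G$-stable isotropic subgroup $I\subseteq D$ of order $2^s$. If $s=h$, then $I^\perp=I$.
\end{lem}

\begin{proof}
We have $|I|\cdot|I^\perp|=|D|$ for every subgroup $I$, which gives the last assertion. Suppose that $I$ has been found for some $s<h$. The $2$-torsion of $I^\perp/I$ is a nonzero $\FF_2$-vector space, so the $2$-group $G$ fixes a nonzero element of it. If $x\in I^\perp$ represents this element, then $I+\ZZ x$ is $G$-stable of order $2^{s+1}$. It is isotropic because the form is alternating.
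\end{proof}

\begin{lem}\label{lem-two}
Let $G$ be a pointed $2$-group, let $\Lambda'$ be a $G$-lattice of rank $2g$, and let $0\leq s\leq g$. There is a $G$-lattice $\Lambda$ of rank $2g$ such that $D(\Lambda)$ has the same odd part as $D(\Lambda')$, and has $2$-primary part $(\ZZ/2)^{2s}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-lagr} to the $2$-primary part of $D(\Lambda')$, and use \eqref{eq-over}. This reduces us to the case where $D(\Lambda')$ has odd order. Then $\psi$ is nondegenerate on $\Lambda'/2\Lambda'$. By Lemma \ref{lem-lagr}, this space has a $G$-stable isotropic subspace $I$ of dimension $s$. Let $\Lambda\subseteq\Lambda'$ be the inverse image of $I^\perp$. It is $G$-stable, and its index in $\Lambda'$ is a power of $2$, so the odd part of the discriminant group is unchanged.

Choose a basis $e_i,f_i$ of $\Lambda'\otimes\ZZ_2$ which is symplectic, with $\psi(e_i,f_i)=1$, and such that $e_1,\ldots,e_s$ reduce to a basis of $I$. A basis of $\Lambda\otimes\ZZ_2$ is obtained from it by replacing $f_1,\ldots,f_s$ with $2f_1,\ldots,2f_s$. Hence the $2$-primary part of $D(\Lambda)$ is $(\ZZ/2)^{2s}$.
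\end{proof}

\subsection{The case where $4$ does not divide $d_g/d_1$}

We use the three-square theorem in the following form \cite[Art.~291]{Ga}: every positive integer congruent to $2$ modulo $4$ can be written as $q_1^2+q_2^2+q_3^2$ with $\gcd(q_1,q_2,q_3)=1$.

\begin{lem}\label{lem-quat}
Let $c\mid c'$ be odd positive integers. There is a symplectic lattice of type $(c,2c')$ with isometries $u$ and $w$ such that $u^2=w^2=-1$ and $uw=-wu$.
\end{lem}

\begin{proof}
Let $\mathcal H=\ZZ+\ZZ\mathbf i+\ZZ\mathbf j+\ZZ\mathbf k$ be the ring of Hamilton quaternions with integer coordinates, with the inner product $\langle x,y\rangle=\mathrm{Re}(x\overline y)$. Write $2c'/c=q_1^2+q_2^2+q_3^2$ with $\gcd(q_1,q_2,q_3)=1$, and put
$$
q=q_1\mathbf i+q_2\mathbf j+q_3\mathbf k,\qquad\psi_q(x,y)=\langle xq,y\rangle .
$$
This form is alternating, because $\mathrm{Re}(xq\overline x)=|x|^2\,\mathrm{Re}(q)=0$. Its Gram matrix is, up to transposition, the matrix of right multiplication by $q$. The entries of this matrix are $0,\pm q_1,\pm q_2,\pm q_3$, which have no common factor, and its determinant is $|q|^4$. Therefore $\psi_q$ has type $(1,|q|^2)=(1,2c'/c)$, and $c\,\psi_q$ has type $(c,2c')$.

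Let $u$ and $w$ be left multiplication by $\mathbf i$ and $\mathbf j$. They preserve the inner product and commute with right multiplication by $q$, so they preserve $\psi_q$.
\end{proof}

\begin{prop}\label{prop-small}
Suppose that $4\nmid d_g/d_1$, and that $2^a$ divides $\epsilon(\delta)$. Then there are a pointed group $G$ with $2^a\mid r(G)$ and a $G$-lattice of type $\delta$.
\end{prop}

\begin{proof}
For $a=0$ take $G=\{\pm1\}$. Assume that $a\geq1$, and write $g=2^an$. For every odd $p$, all the multiplicities $m_{p,e}$ with $e\geq0$ are divisible by $2^{a-1}$. Hence the sequence of odd parts of $d_1,\ldots,d_g$ consists of odd integers $c_1\mid c_2\mid\cdots\mid c_{2n}$, each repeated $2^{a-1}$ times.

Let $\Lambda_0$ be the orthogonal sum of the lattices of types $(c_{2i-1},2c_{2i})$, for $1\leq i\leq n$, given by Lemma \ref{lem-quat}. Let $u_1$ and $w_1$ act on each summand as $u$ and $w$. Give $\ZZ^2$ its standard inner product, and put
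$$
\Lambda'=\Lambda_0\otimes(\ZZ^2)^{\otimes(a-1)} .
$$
This is an orthogonal sum of $2^{a-1}$ copies of $\Lambda_0$. So it is a symplectic lattice of rank $2g$, and $D(\Lambda')$ has the same odd part as $K_\delta$.

For $2\leq i\leq a$, let $u_i$ and $w_i$ act on the $i$-th tensor factor of $\Lambda'$ by
$$
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
The isometries $u_1,w_1,\ldots,u_a,w_a$ of $\Lambda'$ have square $\pm1$. They satisfy $u_iw_i=-w_iu_i$, and those with different subscripts commute. They therefore generate a finite $2$-group $G$, which we point by $z=-1$. An odd representation of $G$ is a module over a tensor product of $a$ quaternion algebras over $k$, that is, over the matrix algebra $M_{2^a}(k)$. Hence $2^a\mid r(G)$.

It remains to correct the type at the prime $2$. Put $e=v_2(d_1)$. By hypothesis each $v_2(d_i)$ is $e$ or $e+1$. Apply Lemma \ref{lem-two} to $\Lambda'$ with $s=m_{2,e+1}$, and multiply the form on the resulting lattice by $2^e$. This gives a $G$-lattice of type $\delta$.
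\end{proof}

\subsection{The case where $g$ is large}

If there is no restriction on the rank, an arbitrary $2$-primary discriminant group can be realized.

\begin{lem}\label{lem-realize}
Let $G$ be a pointed $2$-group with $z\neq1$, acting on a symplectic module $(K,b)$ whose order is a power of $2$. Assume that $z$ acts as $-1$, and that every $\gamma\in G$ with $\gamma^2=1$ acts as $\pm1$. Then there is a $G$-lattice $\Lambda$ with $D(\Lambda)\cong K$.
\end{lem}

\begin{proof}
Choose a $G$-equivariant surjection $\pi:E\longrightarrow K$, where $E$ is a free module of even rank over $\ZZ[G]/(z+1)$. Let $\mathcal B\subset E$ be the set of $G$-translates of a basis of this free module. It consists of a $\ZZ$-basis of $E$ together with the negatives of its elements, and $G$ acts freely on it.

We first lift $\pi^*b$ to a $G$-invariant alternating form $\psi:E\times E\longrightarrow\QQ$. The elements $x\wedge y$, with $x,y\in\mathcal B$ and $y\neq\pm x$, form a basis of $\bigwedge^2E$ up to sign, and $G$ permutes them. Suppose that $\gamma(x\wedge y)=-x\wedge y$ for some $\gamma\in G$. If $\gamma x=\pm x$, then $\gamma\in\{1,z\}$ by freeness, and $\gamma$ fixes $x\wedge y$, which is absurd. Hence $(\gamma x,\gamma y)=\pm(y,x)$. Then $\gamma^2x=x$, so $\gamma^2=1$. By hypothesis $\pi(y)=\pm\pi(x)$, and therefore $b(\pi x,\pi y)=0$. On the orbits of such elements $x\wedge y$ we set $\psi=0$. The other orbits come in pairs $\{O,-O\}$. For each pair we choose an element $x\wedge y\in O$ and a rational lift $t$ of $b(\pi x,\pi y)$, and we set $\psi=t$ on $O$ and $\psi=-t$ on $-O$. This defines the lift.

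We may assume that $\psi$ is nondegenerate. Indeed, $E=E_0\otimes\ZZ^2$ for a free module $E_0$. The tensor product of an integral $G$-invariant inner product on $E_0$ with the determinant form on $\ZZ^2$ is an integral, invariant, nondegenerate alternating form $\psi_0$. For all but finitely many integers $n$, the lift $\psi+n\psi_0$ is nondegenerate.

Put $\Lambda'=\ker\pi$. Then $\psi(\Lambda',E)\subseteq\ZZ$. So $\Lambda'$ is a $G$-lattice, and $K=E/\Lambda'$ is a nondegenerate $G$-stable submodule of $D(\Lambda')$. Splitting its orthogonal complement into its $2$-primary part $D_2$ and its odd part $D_{\rm odd}$, we get
$$
D(\Lambda')=K\perp D_2\perp D_{\rm odd}.
$$
Apply Lemma \ref{lem-lagr} and \eqref{eq-over}, once to $D_2$ and once to $K\perp D_2$. We obtain $G$-lattices $\Lambda_1$ and $\Lambda_2$ with
$$
D(\Lambda_1)=K\perp D_{\rm odd},\qquad D(\Lambda_2)=D_{\rm odd}.
$$
In the discriminant group of $(\Lambda_1,\psi)\perp(\Lambda_2,-\psi)$, the diagonal copy $I$ of $D_{\rm odd}$ is $G$-stable and isotropic, and $I^\perp/I\cong K$. A last application of \eqref{eq-over} gives $\Lambda$.
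\end{proof}

\begin{prop}\label{prop-large}
For every $d$ there is an integer $g_0(d)$ with the following property. Let $\delta$ be a type with $d_1\cdots d_g=d$ and $g\geq g_0(d)$, and suppose that $2^a$ divides $\gcd(g,r_\delta)$. Then there are a pointed group $G$ with $2^a\mid r(G)$ and a $G$-lattice of type $\delta$.
\end{prop}

\begin{proof}
For given $d$ there are finitely many possibilities for the sequence of entries $d_i>1$. We may therefore fix this sequence, of length $\ell$ say. This fixes $K_\delta$ and $r_\delta$. By Proposition \ref{prop-upper}, $2^a$ divides $\epsilon(\delta)$. So if $4\nmid d_g$, we are done by Proposition \ref{prop-small}.

Assume that $4\mid d_g$, and let $K$ be the $2$-primary part of $K_\delta$. Then $-1\neq1$ in $\Sp(K)$. Let $P$ be a Sylow $2$-subgroup of $\Sp(K)$; it contains the central element $-1$. By Lemma \ref{lem-r}(1) and (2), $r_\delta$ divides an odd multiple of $r(P)$. Hence $2^a\mid r(P)$.

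Let $G_1\longrightarrow P$ be the cover given by Lemma \ref{lem-cover}. Then $r(G_1)=r(P)$, and the action of $G_1$ on $K$ satisfies the hypotheses of Lemma \ref{lem-realize}. We obtain a $G_1$-lattice $\Lambda_1$ with $D(\Lambda_1)\cong K$, of rank $2g_1$ say. It is chosen once and for all, independently of $g$ and $a$. By the last assertion of Proposition \ref{prop-lower}, $2^a$ divides $g_1$.

Now let $g\geq g_1+\ell$. Let $\delta'$ be the type of length $g-g_1$ formed by the odd parts of $d_{g_1+1},\ldots,d_g$. Since $d_1=\cdots=d_{g_1}=1$, the group $K_{\delta'}$ is the odd part of $K_\delta$, and $m_{p,e}(\delta')=m_{p,e}(\delta)$ for $p$ odd and $e\geq1$. As $2^a$ divides $g-g_1$, it divides $\epsilon(\delta')$. Proposition \ref{prop-small} gives a pointed group $G_2$ with $2^a\mid r(G_2)$ and a $G_2$-lattice $\Lambda_2$ of type $\delta'$.

The sum $\Lambda_1\perp\Lambda_2$ is a $(G_1\times G_2)$-lattice of rank $2g$ with discriminant group $K_\delta$, so it has type $\delta$. Finally, $2^a\mid r(G_1\times G_2)$ by Lemma \ref{lem-r}(3).
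\end{proof}

\section{The Main Results}\label{sec-results}

Recall that $\epsilon(\delta)$ was defined in \eqref{eq-eps}, and that $r_\delta$ is the greatest common divisor of the dimensions of the representations of $\Sp(K_\delta)$ in which $-1$ acts as $-\mathrm{Id}$.

\begin{thm}[Index of the canonical gerbe]\label{thm-index}
Let $\delta=(d_1,\ldots,d_g)$ be a type, and put $d=d_1\cdots d_g$.
\begin{enumerate}
\item If $4\nmid d_g/d_1$, then $\ind\sG_\delta=[\gcd(g,r_\delta)]_2=[\epsilon(\delta)]_2$.
\item If $g\geq g_0(d)$, then $\ind\sG_\delta=[\gcd(g,r_\delta)]_2$.
\end{enumerate}
In both cases $\ed\A_\delta$ is the sum of $g(g+1)/2$ and this number.
\end{thm}

\begin{proof}
In case (1), Propositions \ref{prop-small} and \ref{prop-lower} show that $[\epsilon(\delta)]_2$ divides the index. In case (2), Propositions \ref{prop-large} and \ref{prop-lower} show that $[\gcd(g,r_\delta)]_2$ divides the index. The opposite divisibilities are in Proposition \ref{prop-upper}. The last sentence is Theorem \ref{thm-brv}.
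\end{proof}

\begin{thm}[Essential dimension]\label{thm-ed}
For all positive integers $g$ and $d$,
$$
\ed\A_{g,d}=\frac{g(g+1)}2+[\epsilon(g,d)]_2 ,
$$
where $\epsilon(g,d)=\gcd\{\,g,\ 2v_p(d)\ :\ p\text{ an odd prime}\,\}$.
\end{thm}

\begin{proof}
The essential dimension of $\A_{g,d}$ is the maximum of those of its components. By Theorem \ref{thm-brv}, we must show that the largest index of $\sG_\delta$, over the types with $d_1\cdots d_g=d$, is $[\epsilon(g,d)]_2$.

For any such type we have $v_p(d)=\sum_{e\geq1}e\,m_{p,e}$. Hence $\epsilon(\delta)$ divides $\epsilon(g,d)$, and by Proposition \ref{prop-upper} the index divides $[\epsilon(g,d)]_2$.

Now for each prime $p$ write $v_p(d)=e_pg+s_p$ with $0\leq s_p<g$. Define a type $\delta$ by
$$
v_p(d_i)=\begin{cases}e_p&\text{if } i\leq g-s_p,\\ e_p+1&\text{if } i>g-s_p.\end{cases}
$$
Then $d_1\cdots d_g=d$, and $d_g/d_1$ is square-free. For odd $p$, the integer $\epsilon(g,d)$ divides $g$ and $2v_p(d)$, so it divides $2s_p$ and $2(g-s_p)$. Therefore $\epsilon(\delta)=\epsilon(g,d)$, and $\ind\sG_\delta=[\epsilon(g,d)]_2$ by Theorem \ref{thm-index}(1).
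\end{proof}

\begin{cor}\label{cor-cyclic}
Let $g$ be even and $\delta=(1,\ldots,1,t)$. Then
$$
\ind\sG_\delta=\begin{cases}[g]_2&\text{if } t\leq2,\\ 2&\text{if } t>2\text{ and }4\nmid t,\\ 1&\text{if } 4\mid t.\end{cases}
$$
\end{cor}

\begin{proof}
If $t\leq2$, then $\epsilon(\delta)=g$. If $t>2$ and $4\nmid t$, then $t$ has an odd prime factor, so $\epsilon(\delta)=2$. In these two cases Theorem \ref{thm-index}(1) applies.

If $4\mid t$, then $\Sp(K_\delta)=\SL_2(\ZZ/t)$ maps onto $\SL_2(\ZZ/4)$. The abelianization of the latter group is cyclic of order $4$, and $-1$ maps to its element of order $2$. So there is an odd character, $r_\delta=1$, and the index is $1$ by Proposition \ref{prop-upper}.
\end{proof}

\begin{rem}
The type $(1,\ldots,1,4)$ has $\epsilon(\delta)=g$ and index $1$. So the hypothesis of Theorem \ref{thm-index}(1) cannot be dropped.
\end{rem}

\appendix

\section{A Cover of a Finite $2$-Group}

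If $\gamma$ is an isometry of a symplectic lattice and $\gamma^2=1$, then $\psi(x,\gamma x)=0$ for all $x$ in its rational span. An involution of a symplectic module need not satisfy this identity. This is the reason for the hypothesis on involutions in Lemma \ref{lem-realize}. The following lemma allows us to meet that hypothesis without changing the invariant $r$.

\begin{lem}\label{lem-cover}
Let $P$ be a pointed $2$-group with $z\neq1$. There are a pointed $2$-group $G$ and a surjection $G\longrightarrow P$, preserving the distinguished elements, such that
\begin{enumerate}
\item every $\gamma\in G$ with $\gamma^2=1$ maps into $\{1,z\}$, and
\item $r(G)=r(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\overline P=P/\langle z\rangle$. For each involution $c\in\overline P$, induce the nontrivial character of $\langle c\rangle$ to $\overline P$. This is a representation by signed permutation matrices, in which $c$ has a diagonal entry $-1$. Let $n$ be the dimension of the direct sum of these representations. Let $T_2$ and $T_4$ be the groups of $n\times n$ monomial matrices with nonzero entries in $\mu_2$ and $\mu_4$ respectively. The direct sum gives a homomorphism $P\longrightarrow T_2$ which is trivial on $z$. Squaring the entries gives a surjective homomorphism $T_4\longrightarrow T_2$, whose kernel $\Delta$ is the group of diagonal matrices with entries $\pm1$. Define
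$$
G=P\times_{T_2}T_4 ,
$$
pointed by $(z,1)$. This is an extension of $P$ by $\Delta$, so it is a $2$-group.

Let $(x,\tau)\in G$ have square $1$. If $x\notin\{1,z\}$, the image of $x$ in $\overline P$ is an involution. Then the monomial matrix $\tau$ has a diagonal entry $\pm\sqrt{-1}$, which contradicts $\tau^2=1$. This proves (1).

By Lemma \ref{lem-r}(1), $r(G)$ divides $r(P)$. Conversely, let $U$ be an irreducible odd representation of $G$, and let $\chi$ be a character of $\Delta$ occurring in $U$. Then $\chi$ is the product of the diagonal entries indexed by some subset $I\subseteq\{1,\ldots,n\}$. The stabilizer $G_I$ of $\chi$ consists of the pairs $(x,\tau)$ such that the permutation underlying $\tau$ preserves $I$. By Clifford theory, $U$ is induced from the representation of $G_I$ on the eigenspace $U_\chi$.

Let $\widetilde\chi(x,\tau)$ be the product of the nonzero entries of $\tau$ in the columns indexed by $I$. This is a character of $G_I$ which extends $\chi$ and is trivial on $(z,1)$. Hence $U_\chi\otimes\widetilde\chi^{-1}$ is an odd representation of the subgroup $G_I/\Delta$ of $P$. Inducing it to $P$ gives an odd representation of dimension $[G:G_I]\dim U_\chi=\dim U$. Therefore $r(P)$ divides $\dim U$, which proves (2).
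\end{proof}

\end{document}
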